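# Smooth renormalized multi-index models from Leibniz's rule and Taylor's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned and Linares construct a multi-index model for every subcritical semilinear equation with smooth noises and every admissible counterterm. We give a short, self-contained proof of their theorem. It uses no Lie or Hopf algebras, no Schauder estimate and no three-point argument. The recentering maps are given by a closed formula, and their bounds follow from one matrix identity. The proof allows any compactly supported distribution as the kernel, and counterterms that depend on space-time.

## 1. Introduction

The main theorem of Bruned and Linares [BL, §4.1] concerns subcritical equations
$$\mathcal Lu=\sum_l a^l(\mathbf u)\,\xi_l+c(\mathbf u),$$
where $\mathbf u$ stands for $u$ and its derivatives. For smooth noises $\xi_l$ and any admissible counterterm $c$, it provides a model $(\Pi_x,\Gamma_{xy})$ in the sense of Hairer [H], indexed by multi-indices.

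**Previous proofs.** To my knowledge, the proof in [BL] is the only one in this generality. Following [LOT], it builds a Lie algebra of derivations, its universal enveloping algebra and a Guin–Oudom basis. It then transposes the product and the action to coproducts and coactions. Finally, a simultaneous induction constructs $\Pi_x$ and $\Gamma_{xy}$ and proves their identities and bounds. This induction imports a Schauder estimate and the three-point argument of [LOTT, LO].

Simpler treatments exist for particular equations. Jacques and Zambotti [JZ] streamline the Hopf algebra by using post-Lie algebras. Other works use automorphisms of a power series algebra directly: [OSSW, LO, OST] for a quasilinear equation, [BOT] for $\Phi^4$, and [S] for Yang–Mills.

I take two known ideas from this literature. The first is the exponential formula for these automorphisms, called *shifts* below, with their composition rule and their role as symmetries of the equation [OSSW, LOT, LO]. The second is to seek $\Gamma_{xy}$ in the form $\Gamma_x\Gamma_y^{-1}$. This goes back to [H, §8.2] and is used for multi-indices in [LO, BOT, S]. Everything needed is proved below.

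**What is new.** Let $N(U)$ be the renormalized nonlinearity evaluated on a formal series $U$, and let $\Phi(U)=U-K*N(U)$, where $K$ is the integration kernel. We define $\Pi_x$ by the usual recursion. The general theorem then reduces to two observations.

1. The map $\Phi$ is injective and commutes with shifts. The components of $\Phi(\Pi_x)$ are polynomials, and their coefficients are the parameters of a shift $\Gamma_x$. So $\Gamma_x\Gamma_y^{-1}$ maps $\Phi(\Pi_y)$ to $\Phi(\Pi_x)$, and hence $\Pi_y$ to $\Pi_x$.
2. Let $E_{xy}$ be the shift by the jet of $\Pi_x$ at $y$. Taylor's theorem bounds $E_{xy}$, and the identity $E_{xy}=\Gamma_{xy}E_{yy}$ transfers the bound to $\Gamma_{xy}$.

Section 5 records some extensions. It also shows that the index set of [BL] must be enlarged when the expected regularity of the solution is high. We make this correction from the start. It changes nothing in the examples of [BL].

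As in [BL], the bounds are not claimed to be uniform when a mollification of the noise is removed.

## 2. Setting and statement

### Data

Let $\mathbb N=\{0,1,\dots\}$ and fix $s_1,\dots,s_d\ge1$. For $n\in\mathbb N^d$ and $x\in\mathbb R^d$ put
$$|n|=\sum_i s_in_i,\qquad \|x\|=\sum_i|x_i|^{1/s_i}.$$
The degree of $x^n$ is $|n|$. The unit vectors of $\mathbb N^d$ are $\epsilon_i$.

Fix $\eta>0$ and a finite set of labels $l$, one of which is $0$. Each label has a smooth function $\xi_l$ on $\mathbb R^d$ and an exponent $\alpha_l$. We have $\xi_0=1$, $\alpha_0=0$, and $\alpha_l<0$ for $l\ne0$. Fix also numbers $r_l<\alpha_l$ and $r<\eta+\min_l r_l$. These are $\mathrm{reg}(l)$ and $\overline{\mathrm{reg}}$ in [BL].

For a finitely supported $k:\mathbb N^d\to\mathbb N$, the pair $(l,k)$ is *subcritical* if
$$r<\eta+r_l-\sum_n(|n|-r)_+\,k(n).\tag{1}$$
This is the condition of [BL, §2.4], with the minimum there evaluated using $r_l<0$. It is preserved when $k$ decreases, and it forces $k(n)=0$ for $|n|\ge\eta$.

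### Power series

Let $A$ be the algebra of all formal series $H=\sum_\beta H_\beta z^\beta$ in the variables $z_n$, for $n\in\mathbb N^d$, and $z_{(l,k)}$, for $(l,k)$ subcritical. Set $z_{(l,k)}=0$ for all other pairs. Unit multi-indices are written $e_n$ and $e_{(l,k)}$. For a set $\mathcal V$ of multi-indices, $A_{\mathcal V}$ is the space of series supported in $\mathcal V$.

For $A$-valued functions, smoothness, derivatives and convolutions are understood coefficientwise. An important such function is
$$P_x(y)=\sum_n z_n\,(y-x)^n .$$

A linear map $M$ on $A$ is *row-finite* if $(MH)_\beta=\sum_\gamma M_\beta^\gamma H_\gamma$, with finitely many nonzero $M_\beta^\gamma$ for each $\beta$. Such maps commute with derivatives, convolutions and coefficientwise finite sums.

Define row-finite derivations $D_n$ and $\boldsymbol\partial_i$ by
$$D_nz_m=\delta_{nm},\qquad D_nz_{(l,k)}=(k(n)+1)\,z_{(l,k+e_n)},\qquad \boldsymbol\partial_i=\sum_n(n_i+1)\,z_{n+\epsilon_i}D_n .$$
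The $D_n$ commute with each other, as one checks on the variables.

We use the following additive functions of $\beta$. The last column gives their change when $D_n$ acts on a monomial.

$$\begin{array}{l|c|c|c}
 & z_{(l,k)} & z_m & \text{change under }D_n\\ \hline
\text{length }\ell(\beta) & 1&1&0\text{ or }-1\\
\text{population }[\beta] & 1-\sum_m k(m)&1&-1\\
\text{homogeneity }|\beta| & \alpha_l+\sum_m(\eta-|m|)k(m)&|m|-\eta&\eta-|n|\\
\text{noise count }\nu(\beta)&\mathbf 1_{l\neq0}&0&0\\
\phi_t(\beta),\ t\in\mathbb R&\sum_{|m|<t}k(m)&-\mathbf 1_{|m|\le t}&\ge\mathbf 1_{|n|<t}
\end{array}$$

The index sets are $\mathcal P=\{e_n:n\in\mathbb N^d\}$ and
$$\mathcal N_0=\{\beta\notin\mathcal P:\ [\beta]=1,\ \phi_t(\beta)\ge0\text{ for all }t<r\},\qquad \mathcal N=\{\beta\in\mathcal N_0:\nu(\beta)>0\}.$$
Every $\beta\in\mathcal N_0$ contains a variable $z_{(l,k)}$.

In place of the condition on $\phi_t$, [BL] impose
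$$\beta(n)=0\quad\text{for }|n|<r.\tag{2}$$
If $r\le\min_i s_i$, the two conditions are equivalent: both are void for $r\le 0$, and otherwise both say $\beta(0)=0$. If $r>\min_i s_i$, our sets contain those of [BL], and §5.3 shows that an enlargement is necessary.

A counterterm $c\in A_{\mathcal N}$ is *admissible* if all its monomials satisfy $|\beta|<0$ and $\nu(\beta)\ge2$. We put
$$F(y)=\sum_l\xi_l(y)\,z_{(l,0)}+c .$$

### The structure group

For $h\in\mathbb R^d$ and a family $\pi=(\pi_n)_{n\in\mathbb N^d}$ in $A$, put
$$\Gamma(h,\pi)=\sum_{j,m}\frac{\pi^j\,h^m}{j!\,m!}\,\boldsymbol\partial^mD^j .\tag{3}$$
Here $m\in\mathbb N^d$, the map $j:\mathbb N^d\to\mathbb N$ is finitely supported, and $\pi^j=\prod_n\pi_n^{j(n)}$, with $D^j$ and $j!$ defined likewise. Lemma 2 shows that (3) converges in all the cases we use.

Expanding $\pi^j$ by the multinomial theorem turns (3) into the sum $\sum_{(J,m)}\boldsymbol\pi^{(J,m)}\rho(\mathsf D_{(J,m)})$. That sum defines the operators of [BL, §§3.3–3.4].

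For $\mathcal V\in\{\mathcal N,\mathcal N_0\}$ let
$$G_{\mathcal V}=\{\Gamma(h,\pi):\ h\in\mathbb R^d,\ \pi_n\in A_{\mathcal V},\ \pi_{n\beta}=0\text{ unless }|n|<|\beta|+\eta\}.$$
The structure group is $G=G_{\mathcal N}$. We work on the dual side throughout, so our $\Gamma_{xy}$ is the $\Gamma^*_{xy}$ of [BL].

**Theorem.** *Let $K$ be a compactly supported distribution and let $c$ be admissible. There are smooth maps $\Pi_x:\mathbb R^d\to A_{\mathcal P\cup\mathcal N}$ and elements $\Gamma_{xy}\in G$ such that, with*
$$\Pi_x^-(y)=\Gamma(y-x,\pi)F(y),\qquad \pi_n=\mathbf 1_{|n|<\eta}\,\tfrac1{n!}\partial^n(\Pi_x-P_x)(y),\tag{4}$$
*the following hold.*

**(a)** *$\Pi_{xe_n}=(\cdot-x)^n$. For $\beta\in\mathcal N$, the function $\Pi_{x\beta}-K*\Pi^-_{x\beta}$ is a polynomial of degree $<|\beta|+\eta$.*

**(b)** *$\Pi_x=\Gamma_{xy}\Pi_y$ and $\Gamma_{xy}=\Gamma_{xw}\Gamma_{wy}$.*

**(c)** *For all $\beta,\gamma$ and $0<\|y-x\|\le1$,*
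$$|\Pi^-_{x\beta}(y)|\lesssim\|y-x\|^{|\beta|},\qquad|\Pi_{x\beta}(y)|\lesssim\|y-x\|^{|\beta|+\eta},\qquad|(\Gamma_{xy})_\beta^\gamma|\lesssim\|y-x\|^{|\beta|-|\gamma|}.$$

*The constants are uniform for $x$ in bounded sets. They are uniform for $x\in\mathbb R^d$ if the noises and all their derivatives are bounded.*

Below, "uniformly" refers to either of these two cases. Formula (4) is the renormalized model equation $\Pi_x^-=\Gamma^*_{\boldsymbol\Pi_x}(\sum_l\xi_lz_{(l,0)}+c)$ of [BL]. Their kernel, a compactly supported cut-off of a homogeneous kernel, is a special case of ours.

## 3. Shifts

A *family* is a sequence $f=(f_n)_{n\in\mathbb N^d}$ of series without constant term. It is *summable* if each monomial occurs in only finitely many $f_n$. A series $H$ has *finite type* if $D_nH=0$ for all but finitely many $n$. Monomials have finite type, because $D_nz_{(l,k)}=0$ for $|n|\ge\eta$.

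If $f$ is summable or $H$ has finite type, define the *shift*
$$E_fH=\sum_j\frac{f^j}{j!}\,D^jH .$$
In either case only finitely many $j$ contribute to the coefficient of $z^\beta$: they are supported in a fixed finite set and satisfy $\sum_nj(n)\le\ell(\beta)$. So $(E_fH)_\beta$ is a finite linear combination of products
$$H_\gamma\, f_{n_1\beta_1}\cdots f_{n_p\beta_p},\quad\text{where }z^{\beta-\beta_1-\dots-\beta_p}\text{ occurs in }D_{n_1}\cdots D_{n_p}z^\gamma .\tag{5}$$
The term with $p=0$ is $H_\beta$. By the table, every product (5) satisfies
$$|\beta|-|\gamma|=\sum_{i=1}^p\big(|\beta_i|+\eta-|n_i|\big).\tag{6}$$
Note also that $E_fz_n=z_n+f_n$.

For a smooth $U:\mathbb R^d\to A$ without constant term, the *shift by the jet of $U$ at $y$* is
$$E[U](y)=E_f,\qquad f_n=\tfrac1{n!}\partial^nU(y)-z_n .$$

**Lemma 1.** *Let $g$ be summable. Then $E_g$ is a row-finite algebra morphism. If $f$ is summable or $H$ has finite type, then*
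$$E_gE_fH=E_{g+E_gf}H .\tag{7}$$
*In particular, for $H$ of finite type,*
$$E_g\,E[U](y)H=E[E_gU](y)H .\tag{8}$$

*Proof.* Row-finiteness follows from (5), and multiplicativity is Leibniz's rule. The family $E_gf=(E_gf_n)_n$ is summable if $f$ is, by row-finiteness. Multiplicativity and the binomial theorem give
$$E_gE_fH=\sum_j\frac{(E_gf)^j}{j!}\sum_i\frac{g^i}{i!}D^{i+j}H=E_{g+E_gf}H .$$
For (8), note that $g_n+E_g(\frac1{n!}\partial^nU-z_n)=\frac1{n!}\partial^nE_gU-z_n$. ∎

Translations correspond to the summable family
$$\tau_n(h)=\tfrac1{n!}\partial^nP_0(h)-z_n=\sum_{m\ge n,\ m\ne n}\binom mn h^{m-n}z_m .$$

**Lemma 2.** *If $\pi$ is summable, then $\Gamma(h,\pi)=E_{\tau(h)+\pi}$. Consequently*
$$\Gamma(h,\pi)P_x=P_{x-h}+\sum_n\pi_n\,(\cdot-x)^n .\tag{9}$$

*Proof.* The coefficients of $E_{\tau(h)}H$ are polynomials in $h$. From the definition of $\tau$ we have $\partial_{h_i}\tau_n=(n_i+1)E_\tau z_{n+\epsilon_i}$. By multiplicativity,
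$$\partial_{h_i}E_\tau H=\sum_n(\partial_{h_i}\tau_n)\,E_\tau D_nH=E_\tau\boldsymbol\partial_iH .$$
Taylor's formula at $h=0$ gives $E_{\tau(h)}=\sum_m\frac{h^m}{m!}\boldsymbol\partial^m$. Thus (3) equals $\sum_j\frac{\pi^j}{j!}E_{\tau(h)}D^j$, which is $E_{\tau(h)+\pi}$ by the binomial theorem. Formula (9) follows from $E_fz_n=z_n+f_n$. ∎

**Lemma 3.** *Let $\Gamma=\Gamma(h,\pi)$, with $\pi$ summable and all $\pi_n\in A_{\mathcal N_0}$. If $\Gamma_\beta^\gamma\ne0$, then*
$$[\beta]=[\gamma],\qquad\ell(\beta)\ge\ell(\gamma),\qquad\nu(\beta)\ge\nu(\gamma),\qquad\phi_t(\beta)\ge\phi_t(\gamma)\quad(t<r).$$
*Moreover, $\Gamma$ preserves $A_{\mathcal N_0}$ and $A_{\mathcal N}$.*

*Proof.* In (5), each $D_n$ comes with one monomial of $\tau_n(h)+\pi_n$. This monomial is either indexed by $\mathcal N_0$ or is some $z_m$ with $|m|>|n|$. So it has $[\,\cdot\,]=1$, $\ell\ge1$, $\nu\ge0$ and $\phi_t\ge-\mathbf 1_{|n|<t}$. Adding the last column of the table gives the four relations. The last claim follows from these, since $D_n$ preserves the number of variables $z_{(l,k)}$ in a monomial. ∎

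For $\mathcal V\in\{\mathcal N,\mathcal N_0\}$, let $\mathcal Q_{\mathcal V}$ be the space of maps $Q:\mathbb R^d\to A_{\mathcal V}$ such that each $Q_\beta$ is a polynomial of degree $<|\beta|+\eta$. For summable $g$ and any fixed $x$, formula (9) gives the criterion
$$E_g\in G_{\mathcal V}\iff E_gP_x\in P_{x'}+\mathcal Q_{\mathcal V}\ \text{ for some }x' .\tag{10}$$

**Lemma 4.** *$G_{\mathcal V}$ is a group. Each $\Gamma=\Gamma(h,\pi)\in G_{\mathcal V}$ maps $P_x+\mathcal Q_{\mathcal V}$ onto $P_{x-h}+\mathcal Q_{\mathcal V}$, and $(\Gamma-1)_\beta^\gamma=0$ unless $|\gamma|<|\beta|$.*

*Proof.* Define a strict partial order by
$$\gamma\prec\beta\iff[\gamma]=[\beta],\quad \ell(\gamma)\le\ell(\beta),\quad|\gamma|<|\beta| .$$
Each $\beta$ has finitely many predecessors $\gamma$. Indeed, $\ell(\gamma)$ is bounded, and so is $\ell(\gamma)-[\gamma]=\sum_{(l,k)}\gamma(l,k)\sum_mk(m)$. Since each $k$ is supported in $\{|m|<\eta\}$, only finitely many $z_{(l,k)}$ can occur. The inequality $|\gamma|<|\beta|$ then leaves only finitely many $z_n$.

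For $\Gamma\in G_{\mathcal V}$, all summands in (6) are positive. With Lemma 3, this shows that $(\Gamma-1)_\beta^\gamma\neq0$ implies $\gamma\prec\beta$. So the series $\sum_{i\ge0}(1-\Gamma)^i$ terminates in each row and defines a row-finite inverse of $\Gamma$.

Both $\Gamma$ and $\Gamma^{-1}$ are triangular and preserve $A_{\mathcal V}$, so both preserve $\mathcal Q_{\mathcal V}$. With (9), this proves the statement about $P_x+\mathcal Q_{\mathcal V}$.

By (7), a product of elements of $G_{\mathcal V}$ is a shift by a summable family. So is the inverse of $\Gamma=E_g$, which equals $E_{-\Gamma^{-1}g}$. Products and inverses therefore lie in $G_{\mathcal V}$ by (10). ∎

**Lemma 5.** *If $|n|\ge\eta$, then $D_nF=0$. In particular, $F(y)$ has finite type.*

*Proof.* By (1), the number $w_{l,k}=\alpha_l+\eta-r-\sum_n(|n|-r)_+k(n)$ is positive. We have
$$|\beta|+(\eta-r)[\beta]=\sum_{(l,k)}\beta(l,k)\,w_{l,k}+\sum_n\beta(n)\,(|n|-r)_++\int_{-\infty}^r\phi_t(\beta)\,dt ,\tag{11}$$
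because both sides are additive and agree on the variables.

For $\beta\in\mathcal N_0$, all terms on the right are nonnegative, so $\beta(n)>0$ implies $|n|\le|\beta|+\eta$. Hence $c$ contains no $z_n$ with $|n|\ge\eta$. For such $n$ we also have $D_nz_{(l,k)}=0$. ∎

## 4. Proof of the theorem

For smooth $U:\mathbb R^d\to A$ without constant term, put
$$N(U)(y)=E[U](y)F(y),\qquad \Phi(U)=U-K*N(U).$$
Every monomial of $D^jF$ contains a variable $z_{(l,k)}$. By (5), $N(U)_\beta$ is therefore a polynomial in the noises and in finitely many $\partial^nU_{\beta'}$ with $\ell(\beta')<\ell(\beta)$. By induction on the length, **$\Phi$ is injective**. By (8), **$\Phi$ commutes with every element of $G_{\mathcal N_0}$**.

### Step 1. Construction of $\Pi_x$

Let $T_x^\theta u=\sum_{|n|<\theta}\frac1{n!}\partial^nu(x)\,(\cdot-x)^n$. By induction on $\ell(\beta)$, define
$$\Pi_{x\beta}=\begin{cases}\big(1-T_x^{|\beta|+\eta}\big)\big(K*N(\Pi_x)_\beta\big),&\beta\in\mathcal N,\\[2pt] (P_x)_\beta,&\beta\notin\mathcal N.\end{cases}$$
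By Lemmas 2 and 5, the function $\Pi_x^-$ in (4) equals $N(\Pi_x)$. This proves (a). For all $\beta$ we also have
$$\partial^n\Pi_{x\beta}(x)=0\quad\text{whenever }|n|<|\beta|+\eta.\tag{12}$$

Each $\Pi_{x\beta}$ is smooth, and for every $R$ each of its derivatives is bounded on $\{y:\|y-x\|\le R\}$, uniformly in $x$. Indeed, the noises and the monomials $(\cdot-x)^n$ have this property. It is preserved by sums, products, derivatives, $T_x^\theta$, and convolution with a compactly supported distribution.

### Step 2. Recentering

We claim that
$$q_x:=\Phi(\Pi_x)\in P_x+\mathcal Q_{\mathcal N_0}.$$
By Lemma 3, $\Pi_x^-$ takes values in $A_{\mathcal N_0}$. The components $\beta\in\mathcal N$ are covered by (a).

It remains to consider $\beta\in\mathcal N_0$ with $\nu(\beta)=0$. Then $\Pi_{x\beta}=0$. Only noise-free monomials contribute to the $\beta$-component of (4), so
$$\Pi^-_{x\beta}(y)=\sum_m\frac{(y-x)^m}{m!}\big(\boldsymbol\partial^mz_{(0,0)}\big)_\beta .$$
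Since $\boldsymbol\partial_i$ raises homogeneity by $s_i$, only terms with $|m|=|\beta|$ occur. Convolution with $K$ maps polynomials to polynomials without raising the degree. This proves the claim.

Write $q_x(y)-P_x(y)=\sum_n\pi^x_n\,y^n$, and define
$$\Gamma_x=\Gamma(-x,\pi^x)\in G_{\mathcal N_0},\qquad \Gamma_{xy}=\Gamma_x\Gamma_y^{-1}.$$
Clearly $\Gamma_{xy}=\Gamma_{xw}\Gamma_{wy}$. By (9) we have $\Gamma_xP_0=q_x$, so
$$\Phi(\Gamma_{xy}\Pi_y)=\Gamma_{xy}\,q_y=q_x=\Phi(\Pi_x).$$
Since $\Phi$ is injective, $\Gamma_{xy}\Pi_y=\Pi_x$.

Finally, $\Gamma_{xy}P_y-P_x$ lies in $\mathcal Q_{\mathcal N_0}$ by Lemma 4. It equals
$$(\Pi_x-P_x)-\Gamma_{xy}(\Pi_y-P_y),$$
which takes values in $A_{\mathcal N}$ by Lemma 3. So it lies in $\mathcal Q_{\mathcal N}$, and $\Gamma_{xy}\in G$ by (10). This proves (b).

### Step 3. Bounds

Let $0<\|y-x\|\le1$. Fix $n$ and $\beta$, and put $\theta=|\beta|+\eta-|n|$. Expand $\partial^n\Pi_{x\beta}(y)$ around $x$ by the ordinary Taylor formula, with a remainder of order at least $\theta$. By (12), and since all $s_i\ge1$, the result is a finite sum of uniformly bounded multiples of monomials $(y-x)^m$ with $|m|\ge\theta$. Hence
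$$|\partial^n\Pi_{x\beta}(y)|\lesssim\|y-x\|^{|\beta|+\eta-|n|}.\tag{13}$$
The case $n=0$ is the bound on $\Pi_x$.

Put $E_{xy}=E[\Pi_x](y)$. The coefficients $f_{n\beta}$ of its defining family also obey (13), because subtracting $z_n$ affects only $\beta=e_n$, where the exponent is $0$. By (6), each product (5) is then $\lesssim|H_\gamma|\,\|y-x\|^{|\beta|-|\gamma|}$.

Take first $H=F(y)$, whose monomials all have $|\gamma|\le0$. This gives the bound on $\Pi_x^-$. Taking $H=z^\gamma$ gives
$$|(E_{xy}z^\gamma)_\beta|\lesssim\|y-x\|^{|\beta|-|\gamma|}.\tag{14}$$

It remains to bound $\Gamma_{xy}$. By (8) and (b),
$$E_{xy}z^\gamma=\Gamma_{xy}E_{yy}z^\gamma .$$
The family defining $E_{yy}$ is $f_n=\frac1{n!}\partial^n(\Pi_y-P_y)(y)$. By (12), it contains only monomials $z^{\beta'}$ with $\beta'\in\mathcal N$ and $|\beta'|+\eta-|n|\le0$. By (5) and (6), the series $E_{yy}z^\gamma-z^\gamma$ therefore contains only monomials $z^\delta$ with $\nu(\delta)>\nu(\gamma)$ and $|\delta|\le|\gamma|$. Each of its coefficients is uniformly bounded, by Step 1. Thus
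$$(\Gamma_{xy})_\beta^\gamma=(E_{xy}z^\gamma)_\beta-\sum_{\substack{\nu(\delta)>\nu(\gamma)\\ |\delta|\le|\gamma|}}(\Gamma_{xy})_\beta^\delta\,(E_{yy}z^\gamma)_\delta ,$$
where only the finitely many $\delta\preceq\beta$ contribute.

Fix $\beta$ and argue by downward induction on $\nu(\gamma)$. For $\nu(\gamma)>\nu(\beta)$, the left side vanishes by Lemma 3. In the induction step, the first term is bounded by (14), and each term of the sum is
$$\lesssim\|y-x\|^{|\beta|-|\delta|}\le\|y-x\|^{|\beta|-|\gamma|}.$$
This proves (c) and completes the proof. ∎

## 5. Complements

### 5.1. The regularity structure

By Lemmas 3 and 4 and the formula $E_fz_n=z_n+f_n$, the group $G$ acts by unitriangular row-finite maps on $A_{\mathcal P\cup\mathcal N}$ and on $A_{\mathcal P\cup\mathcal N_0}$. Their transposes form a structure group on the corresponding spaces of finite linear combinations.

The set of homogeneities is bounded below and locally finite. Indeed, by (1) the $w_{l,k}$ take finitely many positive values. For $\beta\in\mathcal N_0$, the integral in (11) is an $\mathbb N$-linear combination of the lengths of the finitely many intervals into which the numbers $|n|$ cut $[0,r)$. So $|\beta|+\eta-r$ is a sum of elements of a fixed set of positive numbers that has finitely many elements below any bound.

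### 5.2. Extensions

**Recentering of $\Pi^-$.** Identity (8) and part (b) give $\Pi_x^-=\Gamma_{xy}\Pi_y^-$.

**Variable counterterms.** The proof never uses that $c$ is constant in $y$. Its coefficients may be smooth functions, which are treated like the noises in the uniformity statement. This extension is anticipated but not pursued in [BL, §3.5]. For trees, see [BB].

**Uniqueness.** The model in the theorem is unique. Suppose two choices of $\Pi_x$ agree at all lengths below $\ell(\beta)$. Their $\beta$-components differ by a polynomial of degree $<|\beta|+\eta$ that is $O(\|y-x\|^{|\beta|+\eta})$, and such a polynomial is zero.

Next, suppose $\Gamma\in G$ satisfies $\Gamma\Pi_y=\Pi_x$. Applying $\Phi$ gives $\Gamma\Gamma_yP_0=\Gamma_xP_0$. A shift is determined by its value on $P_0$, so $\Gamma=\Gamma_{xy}$.

### 5.3. Why condition (2) must be relaxed when $r>\min_i s_i$

In this range, $\boldsymbol\partial_i$ does not preserve (2) when $s_i<r$. The identity $\Pi_{x\beta}=\sum_\gamma(\Gamma_{xy})_\beta^\gamma\Pi_{y\gamma}$ can then fail if $\gamma$ is restricted to $\mathcal P$ and to the indices satisfying (2).

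For an example, take $d=s_1=1$, $\eta=2$ and $K(t)=|t|\chi(t)$ with a cut-off $\chi\ge0$. Take $c=0$ and one noise $\xi_l(t)=e^t$, with $\alpha_l=-\frac14$, $r_l=r_0=-\frac13$ and $r=\frac32$. Put $\kappa=\int K(t)e^{-t}dt>0$.

The monomial $z^\beta=z_{(l,e_0)}z_2$ satisfies (2), and $\Pi^-_{x\beta}(t)=(t-x)^2e^t$. Part (a) forces
$$\Pi_{x\beta}(t)-\Pi_{y\beta}(t)=2\kappa(y-x)\,te^t+\text{const}\cdot e^t+\text{polynomial}.$$
By (5), for any $\Gamma\in G$, the entry $(\Gamma-1)_\beta^\gamma$ vanishes unless $z^\gamma$ is one of
$$z_n,\qquad z_{(l,0)},\qquad z_{(l,e_0)}z_0,\qquad z_{(l,e_0)}z_1 .$$
Condition (2) excludes the last two. The components of $\Pi_y$ at the others are combinations of $e^t$ and polynomials, so they cannot produce $te^t$.

The enlargement loses nothing from the statement in [BL]. Their admissible counterterms are admissible here. If $\beta$ satisfies (2), so does every $\beta'\le\beta$, and hence the recursion for $\Pi_{x\beta}$ is exactly theirs. Thus (a) and (c) hold verbatim on their index set for every $r$. Only the sums in (b) must run over the larger set, and only when $r>\min_i s_i$.
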